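# Rigidity of horizontally translating graphs by a single barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Ooi and Pyo proved that an entire graph that translates horizontally under mean curvature flow, and has square-root growth, is a hyperplane. We prove this by one application of the weak maximum principle, without a gradient estimate, a curvature estimate or a Bernstein theorem. The proof needs only a one-sided growth bound. We also give direct proofs of their other three rigidity theorems, avoiding the classifications of translating graphs and self-shrinking surfaces.

## 1. Results and previous work

A *translator* with unit velocity $T$ is a smooth hypersurface $\Sigma^n\subset\mathbb R^{n+1}$ with mean curvature $H=\langle\nu,T\rangle$. Write $\mathbf e=e_{n+1}$. Graphs carry the upward unit normal $\nu$.

**Theorem 1 (main theorem).** *Let the graph of $u:\mathbb R^n\to\mathbb R$ be a translator with $T\perp\mathbf e$. Suppose that, for some $C>0$,*
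$$u(x)\le C(1+|x|^2)^{1/4}\qquad\text{for all }x\in\mathbb R^n.\tag{1}$$
*Then $u$ is constant.*

Ma, Ooi and Pyo [MOP, Theorem 1.3] assume $|u(x)|\le C_1+C_2|\langle x,T\rangle|^{1/2}$, which implies (1) with $C=C_1+C_2$. Their proof is the only previous one I know. It first bounds $|Du|$ by the parabolic interior gradient estimate of Evans and Spruck [ES]. It then applies the Bernstein theorem of Bao and Shi [BS], which rests on Simons' identity and a curvature estimate. Later extensions of that second step, such as [QX], also assume bounded slope.

**What is new.** We replace both steps by one comparison with an explicit function. Sections 2 and 3 contain the whole proof. The result is also stronger: (1) is one-sided, and it allows growth in directions perpendicular to $T$.

Sections 4–6, which are not needed for Theorem 1, prove the other three theorems of [MOP].

**Theorem 2.** *An entire graphical translator with $|Du(x)|=o(|x|^{1/2})$ as $|x|\to\infty$ is a hyperplane, whatever its velocity.*

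This improves the exponent $1/4$ of [MOP, Theorem 1.4]. That proof quotes the interior curvature estimate of Ecker and Huisken [EH2]. We use a variant of their test function directly on $\Sigma$.

**Theorem 3** ([MOP, Theorem 1.1]). *An entire graphical translator in $\mathbb R^3$ with $H\ge0$ and $T$ not parallel to $\mathbf e$ is a plane parallel to $T$.*

The proof in [MOP] uses the Spruck–Xiao convexity theorem [SX] and the classification of translating graphs [Sh, W, HIMW1]. We prove the required convexity by a short integral argument and finish by integrating over a square.

**Theorem 4** ([MOP, Theorem 1.2]). *Let $\Sigma\subset\mathbb R^3$ be a complete translator that is a graph over an open subset of $\mathbb R^2$, with $T$ not parallel to $\mathbf e$. If its entropy is less than $2$, then it is a plane.*

The proof in [MOP] uses Ilmanen's regularity theory for blow-downs [I] and Brendle's classification of genus-zero shrinkers [B]. Ours uses Huisken's monotonicity formula, smooth compactness and a classical theorem of Osserman.

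## 2. Basic identities

Let $X$ be the position vector and $A=-d\nu$ the shape operator, so that $H=\operatorname{tr}A$ and $\Delta X=H\nu$. Here $\nabla$ and $\Delta$ are the operators of $\Sigma$, while $D$ denotes Euclidean differentiation. Let $V=T-H\nu$ be the tangential part of $T$, and put
$$L=\Delta+\nabla_V,\qquad \theta=\langle\nu,\mathbf e\rangle=(1+|Du|^2)^{-1/2}\in(0,1].$$

For a smooth function $g$ on $\mathbb R^{n+1}$ we have $\Delta g=\operatorname{tr}_\Sigma D^2g+H\langle Dg,\nu\rangle$. Hence
$$Lg=\operatorname{tr}_\Sigma D^2g+\langle Dg,T\rangle.\tag{2}$$
Differentiating $H=\langle\nu,T\rangle$ gives $\nabla H=-AV=\nabla_V\nu$. The Codazzi equation gives $\Delta\nu=-\nabla H-|A|^2\nu$. Adding these, $L\nu=-|A|^2\nu$. In particular,
$$L\theta=-|A|^2\theta\le0,\qquad LH=-|A|^2H.\tag{3}$$

## 3. Proof of the main theorem

Regard $u=\langle X,\mathbf e\rangle$ and $\rho=\sqrt{1+|x|^2}$ as functions on $\Sigma$. Since $T\perp\mathbf e$, $|D\rho|\le1$ and $D^2\rho\le I$, we have by (2)
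$$Lu=0,\qquad|\nabla u|^2=1-\theta^2,\qquad L\rho\le n+1,\qquad|\nabla\rho|\le1.$$

Suppose that $u$ is not constant. Then $m=\inf\theta$ lies in $[0,1)$. Fix $\delta>0$ with $m+\delta<1$, and set
$$b=\frac{1-(m+\delta)^2}{n+3}>0.$$
For $0<\varepsilon\le1$ define
$$h=\varepsilon u-b\varepsilon^2\rho-\frac{C^2}{4b},\qquad\varphi=\delta e^{h}.$$
By (1), $h\le-b\big(\varepsilon\sqrt\rho-\frac{C}{2b}\big)^2$. Thus $0<\varphi\le\delta$, and $\varphi\to0$ as $|x|\to\infty$. Moreover,
$$\frac{L\varphi}{\varphi}=|\nabla h|^2+Lh\ \ge\ \varepsilon^2\big(|\nabla u|^2-2b-(n+1)b\big)=\varepsilon^2\big((m+\delta)^2-\theta^2\big).\tag{4}$$

We claim that $\theta\ge m+\varphi$ everywhere. If not, then $\theta-m-\varphi$ attains a negative minimum, because $\theta\ge m$ and $\varphi$ vanishes at infinity. At that point $\theta<m+\varphi\le m+\delta$, so $L\varphi>0$ by (4). By (3), $L(\theta-m-\varphi)<0$ there. This is impossible at a minimum, and the claim follows.

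Now fix a point and let $\varepsilon\to0$. We obtain
$$\theta\ge m+\delta e^{-C^2/(4b)}\qquad\text{on all of }\Sigma,$$
which contradicts $m=\inf\theta$. ∎

**Remark.** Comparing the slope with an exponential of the height goes back to Korevaar [K]; see [CMMR] for a global version for minimal graphs. Two choices make a separate Bernstein theorem unnecessary here. We compare the barrier with $\theta-\inf\theta$ rather than with $\theta$. We also weight $u$ and $\rho$ by $\varepsilon$ and $\varepsilon^2$, so that (1) bounds the barrier uniformly in $\varepsilon$.

## 4. Proof of Theorem 2

Differentiating $\nabla H=-AV$ and using $\nabla V=HA$ gives $\nabla^2H=-\nabla_VA-HA^2$. Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ therefore becomes
$$LA=-|A|^2A.\tag{5}$$
Since $|\nabla|A||\le|\nabla A|$, it follows that $L|A|\ge-|A|^3$ wherever $A\ne0$.

For $R\ge1$, work on the compact set $\Sigma\cap\{|x|\le R\}$ and put
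$$m=\tfrac12\min\theta,\qquad q=\frac{|A|}{\theta-m},\qquad\eta=1-\frac{|x|^2}{R^2},\qquad P=\max(q\eta).$$
The hypothesis gives $Rm^2\to\infty$ as $R\to\infty$.

Let $\hat L=L+2\langle\nabla\log(\theta-m),\nabla\,\cdot\,\rangle$. Where $q>0$, the quotient rule and (3) give
$$\hat Lq\ge q|A|^2\Big(\frac{\theta}{\theta-m}-1\Big)=m(\theta-m)q^3\ge m^2q^3.$$
Also $|\nabla\log(\theta-m)|\le q$ and $|\nabla\eta|\le2/R$. With (2), these give $\hat L\eta\ge-(2n+2+4q)/R$.

If $P>0$, then at a maximum point of $q\eta$ we have $\eta\nabla q=-q\nabla\eta$, and so
$$0\ge\frac\eta q\hat L(q\eta)=\frac{\eta^2}{q}\hat Lq+\eta\hat L\eta-2|\nabla\eta|^2\ge m^2P^2-\frac{2n+10+4P}{R}.$$
Hence $P\to0$ as $R\to\infty$. Since $|A|\eta\le P$, we conclude that $A\equiv0$. ∎

## 5. Proof of Theorem 3

By (3) and the strong maximum principle, either $H\equiv0$ or $H>0$. If $H\equiv0$, then $V=T$ and $AT=-\nabla H=0$. One principal curvature vanishes, hence both do, and $\Sigma$ is a plane parallel to $T$.

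Assume now that $H>0$. We derive a contradiction, using $|V|^2=1-H^2$ and $\operatorname{div}V=H^2$.

**Step 1: a subharmonic function that detects nonconvexity.** Let $\kappa_1\le\kappa_2$ be the principal curvatures, and put $\omega=\kappa_2-\kappa_1$ and $s=\omega/H$. The use of such a ratio, and formula (6) below, come from [SX]; see also [HIMW2, §6].

Work where $\omega>0$, in an orthonormal principal frame. Write $s_i,H_i$ for derivatives and $T_i$ for the components of $V$. By Codazzi, the traceless part $A^\circ$ of $A$ satisfies
$$|A^\circ|^2=\tfrac12\omega^2,\qquad|\nabla A^\circ|^2=\tfrac12|\nabla\omega|^2+2(\partial_1\kappa_2)^2+2(\partial_2\kappa_1)^2.$$
Computing $L|A^\circ|^2$ from (5) gives
$$\omega\,(L\omega+|A|^2\omega)=4(\partial_1\kappa_2)^2+4(\partial_2\kappa_1)^2.\tag{6}$$

We have $2\kappa_1=(1-s)H$ and $2\kappa_2=(1+s)H$. Thus $\nabla H=-AV$ reads
$$2H_1=(s-1)HT_1,\qquad2H_2=-(s+1)HT_2.$$
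With $c=(s^2-1)/2$, it follows that
$$2\partial_1\kappa_2=H(s_1+cT_1),\qquad2\partial_2\kappa_1=-H(s_2-cT_2).$$
Substitute these and $\omega=sH$ into (6), use (3), and divide by $H^2$:
$$s\Delta s+s^2(T_1s_1-T_2s_2)=(s_1+cT_1)^2+(s_2-cT_2)^2.$$
Equivalently,
$$s\Delta s=|\nabla s|^2-(T_1s_1-T_2s_2)+c^2|V|^2.$$
Put $t=s-1=-2\kappa_1/H$. Since $c^2\ge st^2$, we obtain
$$\Delta t\ge t^2|V|^2-|V||\nabla t|\qquad\text{on }\{t>0\}.$$

Define $v=\int_0^te^{-1/r}\,dr$ where $t>0$, and $v=0$ elsewhere. This function is smooth on $\Sigma$, because $\{t\ge0\}$ contains no umbilics. Where $t>0$ we have $v\le te^{-1/t}$, and
$$\Delta v=e^{-1/t}\Big(\Delta t+\frac{|\nabla t|^2}{t^2}\Big)\ge\tfrac34e^{-1/t}t^2|V|^2.$$
Consequently, on all of $\Sigma$,
$$\Delta v\ge\tfrac34(1-H^2)v^2,\qquad H^2v^2\le4\kappa_1^2\le2|A|^2.\tag{7}$$

**Step 2: $\Sigma$ is convex.** Extend $\nu$ to $\mathbb R^3$ by making it constant along $\mathbf e$. Its divergence is $-H\le0$. The divergence theorem on the part of the ball $B_R$ below $\Sigma$ gives
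$$\operatorname{Area}(\Sigma\cap B_R)\le4\pi R^2.$$

By (3) and $0<H\le1$,
$$|A|^2H=-\Delta H-\nabla_VH\le-\Delta H+\operatorname{div}\big((1-H)V\big).$$
Together with (7), this gives
$$\tfrac12v^2\le(1-H^2+H^3)v^2\le\Delta\big(\tfrac43v-2H\big)+2\operatorname{div}\big((1-H)V\big).$$

For $R\ge1$, take a standard ambient cutoff $\eta$ that equals $1$ on $B_R$ and is supported in $B_{2R}$. Since $H\le1$, we have $|\nabla\eta|+|\Delta\eta|\le C/R$. Here and below, $C$ denotes various constants independent of $R$. Multiply the last inequality by $\eta^4$ and integrate by parts. Using the area bound,
$$\int v^2\eta^4\le\frac CR\int(v+1)\eta^2\le\frac12\int v^2\eta^4+CR.$$
Thus $\int_{\Sigma\cap B_R}v^2\le CR$ for all $R\ge1$. Testing $\Delta v\ge0$ against $v\eta^2$ now gives
$$\int|\nabla v|^2\eta^2\le4\int v^2|\nabla\eta|^2\le C/R.$$
So $v$ is constant. If $v>0$, then (7) forces $V\equiv0$, contrary to $\operatorname{div}V=H^2>0$. Hence $v=0$, that is, $\kappa_1\ge0$. The closed epigraph $E$ of $u$ is therefore convex.

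**Step 3: the contradiction.** Choose new orthonormal coordinates $(x,y,z)$ in which $T=(0,0,1)$ and $\mathbf e=(0,\alpha,\beta)$ with $\alpha>0$.

The inner normal $\nu$ of the convex set $E$ satisfies $\langle\nu,T\rangle>0$. So a line parallel to $T$ that meets $E$ does so in an upward ray, and crosses $\Sigma$ transversally. Thus $\Sigma$ is the graph $z=f(x,y)$ of a smooth convex function on the projection $\Omega$ of $E$, which is open and convex.

Since $E$ is an entire epigraph in the direction $\mathbf e$, the set $\Omega$ meets every line $x=\text{const}$ and is preserved when $y$ increases. The condition $\theta>0$ reads $f_y<\beta/\alpha$.

Fix $p\in\Omega$ and $M>\max(|\beta/\alpha|,|f_y(p)|)$. For each $x$, the derivative $f_y(x,y)$ is nondecreasing in $y$. Since $f$ lies above its tangent plane at $p$,
$$\lim_{y\to\infty}f_y(x,y)=\lim_{y\to\infty}f(x,y)/y\ge f_y(p)>-M.$$
By compactness of $[0,R]$, for every $R>0$ there is a square $S=[0,R]\times[y_0,y_0+R]\subset\Omega$ on which $|f_y|<M$.

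The translator equation is
$$1+f_x^2+f_y^2=(1+f_y^2)f_{xx}-2f_xf_yf_{xy}+(1+f_x^2)f_{yy}.$$
Convexity gives $f_{xx},f_{yy}\ge0$ and $-2f_xf_yf_{xy}\le f_y^2f_{xx}+f_x^2f_{yy}$. Dividing by $1+f_x^2$, we get on $S$
$$1\le2(1+M^2)(\arctan f_x)_x+2f_{yy}.$$
Integration over $S$ yields $R^2\le2\pi(1+M^2)R+4MR$, which is false for large $R$. ∎

## 6. Proof of Theorem 4

The entropy of $\Sigma$ is
$$\lambda=\sup_{p\in\mathbb R^3,\ \tau>0}\int_\Sigma\Phi_{p,\tau},\qquad\Phi_{p,\tau}=\frac{1}{4\pi\tau}e^{-|X-p|^2/(4\tau)}.$$

**Lemma.** *Let $\Sigma\subset\mathbb R^3$ be a complete translator with $\lambda<\infty$. Let $f_1,f_2\ge0$ be $C^2$ functions with $f_1+f_2\le1$ and $Lf_i\ge0$, and with $\nabla f_i$ and $Lf_i$ bounded. Then $\sup f_1+\sup f_2\le\lambda$.*

*Proof.* This follows from the weighted monotonicity formula [H, EH1]. For $p\in\Sigma$ put $K=\Phi_{p+\tau T,\tau}$. Direct differentiation gives Huisken's identity in the form
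$$\partial_\tau K=\Delta K-\operatorname{div}(KV)+\frac{\langle X-p+\tau T,\nu\rangle^2}{4\tau^2}K.$$
Hence $\frac d{d\tau}\int f_iK\ge\int K\,Lf_i\ge0$. The integration by parts is valid because $\Sigma$ is complete and finite entropy makes every polynomial times a Gaussian integrable. Letting the initial value of $\tau$ tend to $0$ gives $f_i(p)\le\int f_iK$ for every $\tau>0$.

We also have $|D_p\Phi_{p,\tau}|\le C\tau^{-1/2}\Phi_{p,2\tau}$. Therefore, for any $p_1,p_2\in\Sigma$,
$$f_1(p_1)+f_2(p_2)\le\int(f_1+f_2)\Phi_{p_1+\tau T,\tau}+C\lambda\tau^{-1/2}|p_1-p_2|.$$
The integral is at most $\lambda$. Let $\tau\to\infty$. ∎

We use two classical facts.

- **Compactness.** Consider pointed complete surfaces, based at the origin, satisfying $H=\langle\nu,T_k\rangle$ with $|T_k|\le1$. Suppose $|A|$ is uniformly bounded on intrinsic balls about the base points whose radii tend to infinity. Then a subsequence converges smoothly, as pointed immersions, to a complete connected surface. This follows from Schauder estimates for local graphs and Arzelà–Ascoli.
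- **Osserman's theorem [O].** A complete connected minimal surface in $\mathbb R^3$ whose normals omit a nonempty open subset of the sphere is a plane.

We may assume that $\Sigma$ is connected, since a planar component already projects onto all of $\mathbb R^2$.

**Step 1: $|A|$ is bounded.** Suppose that $|A|(p_k)\to\infty$. Let $q_k$ maximize $|A|\,(1-\operatorname{dist}(\cdot,p_k))$ on the closed intrinsic unit ball about $p_k$. The rescaled surfaces $|A|(q_k)\,(\Sigma-q_k)$ have $|A|=1$ at the origin, and $|A|\le2$ on intrinsic balls of radius at least $|A|(p_k)/2$. Their mean curvatures tend to zero. A subsequential limit is a complete nonflat minimal surface with $\theta\ge0$, contrary to Osserman's theorem.

**Step 2: the horizontal limits of $\nu$.** Let $\Gamma\subset\mathbb S^2$ be the closure of $\nu(\Sigma)$. Let $\pm N$ be the two unit vectors orthogonal to both $T$ and $\mathbf e$. We claim that $\Gamma\cap\mathbf e^\perp\subset\{\pm N\}$.

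Otherwise there are points $p_k$ with $\theta(p_k)\to0$ and $|H(p_k)|$ bounded away from zero. A subsequential limit of $\Sigma-p_k$ has entropy at most $\lambda$ by Fatou's lemma. It has $\theta\ge0$, with $\theta=0$ and $H\ne0$ at the base point. By (3) and the strong maximum principle, $\theta\equiv0$ on it.

The limit is therefore a cylinder over a complete, nonstraight translating curve in $\mathbf e^\perp$. Such a curve is a scaled copy of the grim reaper $y=-\log\cos x$. Translates of this cylinder converge to two parallel planes, so its entropy is at least $2$. This contradicts $\lambda<2$.

**Step 3: $\Gamma$ does not contain both $N$ and $-N$.** By Step 2 and compactness of $\Gamma$, there is $\varepsilon>0$ such that $\langle\nu,N\rangle\ne0$ on $\{\theta\le\varepsilon\}$. Define
$$f_\pm=(1-\theta/\varepsilon)_+^3\ \ \text{where }\pm\langle\nu,N\rangle>0,\qquad f_\pm=0\ \ \text{elsewhere}.$$
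These functions are $C^2$, and $f_++f_-\le1$. The profile $(1-\theta/\varepsilon)_+^3$ is convex and nonincreasing in $\theta$, so $Lf_\pm\ge0$ by (3). Step 1 bounds $\nabla f_\pm$ and $Lf_\pm$.

If both $N$ and $-N$ lay in $\Gamma$, we would have $\sup f_+=\sup f_-=1$. The Lemma would then give $\lambda\ge2$.

**Step 4: conclusion.** Say $-N\notin\Gamma$. On the compact set $\Gamma\cap\{\langle\cdot,N\rangle\le0\}$, the function $\langle\cdot,\mathbf e\rangle$ is positive. Hence, for small $\delta>0$, the vector $\mathbf e'=\mathbf e+\delta N$ satisfies $\min_\Gamma\langle\cdot,\mathbf e'\rangle>0$.

The orthogonal projection of $\Sigma$ to $(\mathbf e')^\perp$ is thus a local diffeomorphism that shrinks lengths by at most a fixed factor. By completeness it is a covering, and hence a diffeomorphism. So $\Sigma$ is an entire graph of bounded gradient over $(\mathbf e')^\perp$. By Theorem 2 it is a plane. ∎
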